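# The optimal power saving for mean values of multivariable multiplicative functions, with applications to cyclic subgroups and LCM sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Essouabri, Salinas Zavala and Tóth proved an asymptotic formula, with an unspecified power saving, for averages of multivariable multiplicative functions. We give an explicit saving, defined by linear programming, and prove that it is optimal in a range governed by the moments of $\zeta$. For the number of cyclic subgroups of $\mathbb Z_{m_1}\times\dots\times\mathbb Z_{m_n}$ and for three LCM sums, we improve the known error terms for every $n\ge3$. For almost every shape of box, the true saving for three of these four sums is $n^{-(1/2+o(1))n}$. Under the Lindelöf hypothesis we determine the saving for cyclic subgroups on the cube up to a factor $1+O(1/n)$.

## 1. Introduction

Four averages motivate this paper. Let $c_n(\mathbf m)$ be the number of cyclic subgroups of $\mathbb Z_{m_1}\times\dots\times\mathbb Z_{m_n}$, and put
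$$s_n(\mathbf m)=\frac1{\operatorname{lcm}(\mathbf m)},\qquad u_n(\mathbf m)=\frac{1_{\gcd(\mathbf m)=1}}{\operatorname{lcm}(\mathbf m)},\qquad v_n(\mathbf m)=\frac{m_1\cdots m_n}{\operatorname{lcm}(\mathbf m)}.$$
Denote their sums over $m_1,\dots,m_n\le x$ by $G_n(x),S_n(x),U_n(x),V_n(x)$. Each has the form
$$x^aQ(\ln x)+O(x^{a-\theta+\varepsilon}),$$
where $Q$ is a polynomial, $a=n$ for $G_n,V_n$, and $a=0$ for $S_n,U_n$. We ask for the best $\theta$.

The sum $G_2$ was studied by Nowak and Tóth [NT], and Zhai [Zh] has reached $\theta=53/96$. For $G_3$, Tóth and Zhai [TZ] obtained $\theta=1/3$. Hilberdink, Luca and Tóth [HLT] treated the LCM sums for $n=2$ and conjectured formulas for all $n$.

Essouabri, Salinas Zavala and Tóth [EST, Theorem 2] proved such a formula for a whole class of nonnegative multiplicative functions. They used La Bretèche's Tauberian theorem [Br], and their $\theta>0$ is unspecified. Related results allow complex values [Es] or local data depending on the class of the prime [Le]. For $S_n$ and $V_n$ with $n\ge3$, Kim [Ki] obtained
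$$\theta=\frac{2^n}{(n+1)^{(n+1)/2}}\cdot\frac3{2^n+6n-5},\tag{1}$$
and the same for $U_n$ with $6n-6$ in place of $6n-5$.

*Theorem 1 gives an explicit saving for the whole class of [EST], and the exact degree of $Q$ without their rank and cone hypotheses. Theorem 2 and Corollary 1 show that this saving is optimal in an explicit range.* Corollaries 2 and 3 improve (1) and [TZ]. *Theorems 3 and 4 show that a saving of size $n^{-(1/2+o(1))n}$ belongs to the sums themselves and is not a defect of the method.*

### 1.1. Notations

1. $\mathbf e_1,\dots,\mathbf e_n$ is the canonical basis, $\mathbf 1=(1,\dots,1)$, and $|\cdot|=\|\cdot\|_1$. Logarithms of vectors and inequalities between vectors are taken coordinatewise.
2. We write $\mathbf s=\sigma+i\tau\in\mathbb C^n$, $\mathbf m^{\mathbf s}=\prod m_i^{s_i}$ and $p^\nu=(p^{\nu_1},\dots,p^{\nu_n})$. Multiplicative functions satisfy $f(\mathbf 1)=1$.
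3. $\eta_k$ is the largest $\eta\le1/2$ such that $\int_1^T|\zeta(\alpha+it)|^k\,dt\ll T^{1+\varepsilon}$ for every fixed $\alpha>1-\eta$.

It is known that
$$\eta_k=\tfrac12\ \ (k\le4),\qquad \eta_5\ge\tfrac9{20},\qquad \eta_{2m}\ge\tfrac12m^{-2/3}.\tag{2}$$
For the first two statements see [Iv, Theorem 8.4]. Carlson's theorem [Ti, Theorem 7.9] gives $\eta_{2m}\ge\min(\frac12,\frac{1-\alpha}{1+2mb})$ whenever $0<\alpha<1$ and $\zeta(\alpha+it)\ll t^{b+\varepsilon}$. Heath-Brown [HB] allows $b=\frac12(1-\alpha)^{3/2}$, and the choice $1-\alpha=m^{-2/3}$ gives the third statement.

The Lindelöf hypothesis (LH) gives $\eta_k=1/2$ for all $k$. The zero-free half-plane $\Re s>7/8$ of the preprint [OA] would give $\eta_k\ge1/8$, and a proof of the Riemann hypothesis has been announced (see [Pi]). We use neither.

## 2. The class of functions and the main results

### 2.1. The class

Call $d:\mathbb N_0^n\setminus\{\mathbf 0\}\to(0,\infty)$ a *gap function* if $d(\nu)\gg|\nu|$.

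**Definition 1.** Let $g:\mathbb N_0^n\setminus\{\mathbf 0\}\to\mathbb N_0$ have finite nonempty support $I$, let $d$ be a gap function, and let $\mathbf c\in[0,\infty)^n$. The class $\mathcal D(g,d,\mathbf c)$ consists of the multiplicative $f:\mathbb N^n\to\mathbb C$ such that, for every $\varepsilon>0$,
$$f(p^\nu)p^{-\langle\mathbf c,\nu\rangle}=g(\nu)p^{-1}+O_\varepsilon\big(e^{\varepsilon|\nu|}p^{-1-d(\nu)}\big)$$
uniformly in primes $p$ and $\nu\ne\mathbf 0$.

The class $\mathcal C(g,\kappa,\mathbf c,\delta)$ of [EST], with $I=\{\nu:\kappa(\nu)=1,\ g(\nu)\ne0\}$, lies in $\mathcal D(g1_I,d,\mathbf c)$. Here $d=\kappa-1+\delta$ where $\nu\in I$ or $g(\nu)=0$, and $d=\kappa-1$ elsewhere.

List the elements of $I$, with multiplicities $g(\nu)$, as $\nu^1,\dots,\nu^q$. Continue the list with the $\mathbf e_i$ for which $c_i=0$, obtaining $\nu^1,\dots,\nu^N$. Put
$$\ell_j(\mathbf s)=\langle\nu^j,\mathbf s\rangle,\qquad k=\max_i\#\{j\le q:\nu_i^j>0\}.$$
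The span and cone of $S\subset\{1,\dots,N\}$ are those of the corresponding vectors. Call $S$, or any set of vectors, *free* if its span does not contain $\mathbf 1$.

**Definition 2.** For free $S$ let
$$\mu_S(d)=\inf\Big\{\sum_\nu t_\nu d(\nu):\ t_\nu\ge0\text{ finitely supported},\ \ \mathbf 1-\sum_\nu t_\nu\nu\in\operatorname{cone}(S)\Big\},$$
and let $\mu(d)=\min_S\mu_S(d)$. This number is positive because $d(\nu)\gg|\nu|$.

**Definition 3.** For $\mathbf y\in(0,\infty)^n$, let $\vartheta(f;\mathbf y)$ be the supremum of the $\theta$ such that, for some polynomial $Q$,
$$\sum_{\mathbf m\le x\mathbf y}f(\mathbf m)=x^{|\mathbf c|}Q(\ln x)+O(x^{|\mathbf c|-\theta}).\tag{3}$$
Write $\vartheta(f)=\vartheta(f;\mathbf 1)$.

### 2.2. Statement of the main results

Let $\tilde d$ be the largest function with $\tilde d\le d$, with $\tilde d\le\eta_k$ on $I$, and with $\tilde d(\mathbf e_i)\le c_i$ whenever $c_i>0$.

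**Theorem 1.** *Let $f\in\mathcal D(g,d,\mathbf c)$.*

1. *Formula (3) holds for every $\theta<\mu(\tilde d)$, uniformly for $\mathbf y$ in compact subsets of $(0,\infty)^n$.*
2. *Suppose $f\ge0$, and let $\mathcal P=\{\mathbf t\in[0,\infty)^N:\sum t_j\nu^j=\mathbf 1\}$. Then $Q=0$ if $\mathcal P$ is empty, and $\deg Q=\dim\mathcal P$ otherwise.*

**Theorem 2.** *Let $f_0\in\mathcal D(g,d_0,\mathbf c)$ be nonnegative and let $d$ be any gap function. There is a multiplicative $f$ with*
$$0\le f(p^\nu)-f_0(p^\nu)\le p^{\langle\mathbf c,\nu\rangle-1-d(\nu)}\quad(\nu\neq\mathbf 0)\qquad\text{and}\qquad\vartheta(f)\le\mu(d).$$

**Corollary 1.** *Suppose $d\le\eta_k$ on $I$, and $d(\mathbf e_i)\le c_i$ whenever $c_i>0$. Then*
$$\min_{f\in\mathcal D(g,d,\mathbf c)}\vartheta(f)=\mu(d),$$
*and the minimum is attained by a nonnegative function. The same assertion for all $(g,d,\mathbf c)$, with $1/2$ in place of $\eta_k$, is equivalent to LH.*

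### 2.3. Applications

Let $\lambda_n$ be the least coefficient occurring in a representation of $\mathbf 1$ as a positive combination of linearly independent vectors of $\{0,1\}^n$. These representations are Shapley's minimal balanced collections [Sh]. We prove in §5 that
$$\frac{2^n}{(n+1)^{(n+1)/2}}\le\lambda_n\le n^{-(1/2+o(1))n}.\tag{4}$$

For the four functions we use the data of [EST], for which $\kappa(\nu)=\|\nu\|_\infty$:

- $\mathbf c=\mathbf 1$ for $c_n,v_n$, and $\mathbf c=\mathbf 0$ for $s_n,u_n$.
- $I=\{0,1\}^n\setminus\{\mathbf 0\}$, with $\mathbf 1$ removed for $u_n$.
- $g=1$ on $I$, except that $g(\mathbf e_i)=2$ for $c_n$.

Thus $k\le2^{n-1}+1$.

**Corollary 2.** *Let $n\ge2$ and $f\in\{c_n,s_n,u_n,v_n\}$. For every $\mathbf y$,*
$$\vartheta(f;\mathbf y)\ge\eta_k\lambda_n\ge2^{-(2n+1)/3}\lambda_n.$$
*For $0<\delta\le\eta_k$, the minimum of $\vartheta$ on the corresponding class $\mathcal C(g,\kappa,\mathbf c,\delta)$ is exactly $\delta\lambda_n$.*

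This exceeds Kim's exponents for every $n\ge3$, by a factor at least $2^{-(2n+1)/3}(2^n+6n-6)/3$.

**Corollary 3.** *Formula (3) holds with error $O(x^{51/20+\varepsilon})$ for $G_3$, error $O(x^{-1/2+\varepsilon})$ for $S_3$ and $U_3$, and error $O(x^{5/2+\varepsilon})$ for $V_3$.*

The previous exponent for $G_3$ was $8/3$, and (1) gives the saving $1/14$ where we obtain $1/2$.

**Theorem 3.** *Let $n\ge2$ and $f\in\{c_n,s_n,v_n\}$. For almost every $\mathbf y$ we have $\vartheta(f;\mathbf y)\le n\lambda_n$, and hence $\vartheta(f;\mathbf y)=n^{-(1/2+o(1))n}$.*

**Theorem 4.** *Consider the following two cases.*

*(a) $f=c_n$ and $\mathbf y=\mathbf 1$.*

*(b) $f\in\{c_n,s_n,u_n,v_n\}$, and the numbers $\ln y_i$ together with the logarithms of the primes are linearly independent over $\mathbb Q$.*

*If $n$ is sufficiently large and $\eta_k\lambda_{n-1}>(\frac12+\frac7n)\lambda_n$, then in both cases $\vartheta(f;\mathbf y)\le(\frac12+\frac7n)\lambda_n$. In particular, under LH and for all large $n$,*
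$$\tfrac12\lambda_n\le\vartheta(f;\mathbf y)\le\big(\tfrac12+\tfrac7n\big)\lambda_n.$$

**Remark.** By (4), the hypothesis of Theorem 4 holds for infinitely many $n$ as soon as $\inf_k\eta_k>0$. We do not prove an upper bound for $\vartheta(s_n)$, $\vartheta(u_n)$ or $\vartheta(v_n)$ on the cube itself.

## 3. Proof of Theorem 1

Put $L=\ln x$, $\mathbf v=\ln\mathbf y$ and
$$\Phi(\mathbf u)=e^{-\langle\mathbf c,\mathbf u\rangle}\sum_{\ln\mathbf m\le\mathbf u}f(\mathbf m),\qquad
\mathcal E(\mathbf s)=\prod_{j\le q}\zeta(1+\ell_j(\mathbf s))^{-1}\sum_{\mathbf m}\frac{f(\mathbf m)}{\mathbf m^{\mathbf c+\mathbf s}}.$$
We must estimate $\Phi(L\mathbf 1+\mathbf v)$. The series converges absolutely for $\sigma\in(0,\infty)^n$, so
$$\sum_{\ln\mathbf m\le L\mathbf 1}|f(\mathbf m)|\mathbf m^{-\mathbf c}\ll e^{\varepsilon L}.\tag{5}$$

Let $\mathcal T_S$ be the image of Lebesgue measure on $[0,\infty)^S$ under $\mathbf t\mapsto\sum t_j\nu^j$. We use the following standard facts [DP].

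- Its Laplace transform is $\prod_{j\in S}\ell_j^{-1}$, and $\partial_{\nu^j}\mathcal T_S=\mathcal T_{S\setminus\{j\}}$ for $j\in S$.
- On $\operatorname{span}S$ it has a locally bounded density, homogeneous of degree $|S|-\operatorname{rank}S$, which is continuous and positive in the relative interior of $\operatorname{cone}(S)$.
- This density is a polynomial on each connected set that avoids the cones of the subsets of smaller rank.

### 3.1. Two lemmas

Let $\Omega=\{\sigma:\langle\nu,\sigma\rangle\ge-\tilde d(\nu)\text{ for all }\nu\ne\mathbf 0\}$ and $\mathcal U_0=\Omega+(0,\infty)^n$. The set $\mathcal U_0$ is open and convex, and contains $\mathbf 0$.

**Lemma 1.** *The function $\mathcal E$ is holomorphic for $\sigma\in\mathcal U_0$, and bounded when $\sigma$ stays in a compact subset. For each free $S$ there is $\sigma\in\Omega$ with $\ell_j(\sigma)\ge0$ for $j\in S$ and $\langle\mathbf 1,\sigma\rangle=-\mu_S(\tilde d)$.*

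*Proof.* For $\sigma\in\Omega+\varepsilon\mathbf 1$, the Euler factor of the series is
$$1+\sum_{j\le q}p^{-1-\ell_j(\mathbf s)}+O(p^{-1-\varepsilon}),$$
and $|p^{-1-\ell_j(\mathbf s)}|\le p^{-1/2-\varepsilon}$. Hence the Euler factor of $\mathcal E$ is $1+O(p^{-1-\varepsilon})$.

Define $\rho(\mathbf b)$ like $\mu_S(\tilde d)$, with $\mathbf b\in[0,\infty)^n$ in place of $\mathbf 1$. It is finite, convex and positively homogeneous. So there is $\sigma$ with $-\langle\mathbf b,\sigma\rangle\le\rho(\mathbf b)$ for all $\mathbf b$, and with equality at the interior point $\mathbf 1$. Now use $\rho(\nu)\le\tilde d(\nu)$, and $\rho(\nu^j)=0$ for $j\in S$. ∎

Put $\xi(z)=1+|\zeta(1+z)-1/z|$ and
$$\mathcal J_S(\sigma;T)=\int_{[-T,T]^n}\prod_{j\in S}e^{-\ell_j(\tau)^2/2}\prod_{j\le q}\xi(\ell_j(\sigma+i\tau))\prod_{i=1}^n\frac{d\tau_i}{1+|\tau_i|}.$$

**Lemma 2.** *If $\ell_j(\sigma)>-\eta_k$ for all $j\le q$, then $\mathcal J_S(\sigma;T)\le\mathcal J_\emptyset(\sigma;T)\ll T^\varepsilon$.*

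*Proof.* Divide the range into dyadic boxes $1+|\tau_i|\asymp T_i$, and suppose that $T_1\le\dots\le T_n$. At most $k$ of the factors $\xi$ depend on $\tau_n$, and their arguments are $O(T_n)$. By Hölder's inequality the integral over $\tau_n$ is $O(T_n^\varepsilon)$, uniformly in the other variables. Treat $\tau_{n-1},\dots,\tau_1$ in turn in the same way. ∎

### 3.2. Proof of part 1

**Proposition 1.** *Let $\mathcal U\supset(0,\infty)^n$ be open and convex, with $\sigma_i>-c_i$ on $\mathcal U$ whenever $c_i>0$. Suppose that the functions $\mathcal E$ attached to $f$ and $|f|$ are holomorphic for $\sigma\in\mathcal U$ and bounded over compact subsets. Let $\theta>0$, and suppose that for each free $S$ there is $\sigma_S\in\mathcal U$ with*
$$\ell_j(\sigma_S)>0\ \ (j\in S),\qquad\langle\mathbf 1,\sigma_S\rangle\le-\theta,\qquad\mathcal J_S(\sigma_S;T)\ll T^\varepsilon.$$
*Then (3) holds with exponent $\theta-\varepsilon$, locally uniformly in $\mathbf y$.*

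Since $|f|$ lies in the same class as $f$, part 1 follows from this and Lemmas 1 and 2. Take $\mathcal U=\mathcal U_0$, and $\sigma_S=\sigma+\varepsilon\mathbf 1$ with $\sigma$ from Lemma 1.

*Proof.* Fix a smooth probability density $\phi$ supported in $[-1,1]^n$, and put $\tilde\phi(\mathbf z)=\int\phi(\mathbf r)e^{\langle\mathbf z,\mathbf r\rangle}d\mathbf r$. For $T\ge1$, define $\Phi_T$ by replacing the sum in $\Phi(\mathbf u)$ with its average over the points $\mathbf u+\mathbf r/T$, with weight $\phi(\mathbf r)$.

Let $Z_j(z)=\zeta(1+z)$ for $j\le q$, and $Z_j(z)=1/z$ for $j>q$. Write $Z_j(z)=e^{z^2}/z+R_j(z)$, where $R_j$ is entire. The Laplace transform of $\Phi_T$ is then
$$\tilde\phi\Big(\frac{\mathbf c+\mathbf s}T\Big)\sum_{S\subset\{1,\dots,N\}}\frac{H_S(\mathbf s)}{\prod_{j\in S}\ell_j},\qquad
H_S=\frac{\mathcal E(\mathbf s)}{\prod_{c_i>0}(c_i+s_i)}\prod_{j\in S}e^{\ell_j^2}\prod_{j\notin S}R_j(\ell_j).$$

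Put $s=\langle\mathbf 1,\mathbf s\rangle$. If $S$ is not free, then $s$ is a linear combination of the $\ell_j$ with $j\in S$, so one pole can be exchanged for a factor $1/s$. Iterating this standard partial fraction step (compare [BV]) gives
$$\frac1{\prod_{j\in S}\ell_j}=\sum_{S'\subset S\text{ free}}\frac{a_{S,S'}}{s^{r}\prod_{j\in S'}\ell_j},\qquad r=|S\setminus S'|.$$
For free $S$ we take only the term $S'=S$.

By Laplace inversion, $\Phi_T(L\mathbf 1+\mathbf v)=\sum a_{S,S'}Y_{S,S'}(L)$, where
$$Y_{S,S'}^{(r)}(L)=\frac1{(2\pi i)^n}\int_{\Re\mathbf s=\mathbf 1}\tilde\phi\Big(\frac{\mathbf c+\mathbf s}T\Big)\frac{H_S(\mathbf s)}{\prod_{j\in S'}\ell_j}\,e^{sL+\langle\mathbf v,\mathbf s\rangle}\,d\mathbf s.\tag{6}$$
The integrand is holomorphic and rapidly decreasing over the segment from $\mathbf 1$ to $\sigma_{S'}$. Move the contour to $\sigma_{S'}$. There the integrand is at most a constant times $e^{-\theta L}(1+|\tau|/T)^{-A}$ times the integrand of $\mathcal J_{S'}$, for any $A$. So (6) is $O(T^\varepsilon e^{-\theta L})$ for $L\ge0$. Integrating $r$ times from $+\infty$ gives
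$$\Phi_T(L\mathbf 1+\mathbf v)=Q_T(L)+O(T^\varepsilon e^{-\theta L}),\qquad\deg Q_T\le N.\tag{7}$$

It remains to remove the smoothing. Let $l\in\mathbb N$ and $T=2e^{\theta l}$, and let a star denote the objects attached to $|f|$. By monotonicity,
$$|\Phi(\mathbf u)-\Phi_T(\mathbf u)|\le e^{2|\mathbf c|/T}\Phi_T^*(\mathbf u+\tfrac2T\mathbf 1)-e^{-2|\mathbf c|/T}\Phi_T^*(\mathbf u-\tfrac2T\mathbf 1).$$
By (5) and (7), the polynomial $Q_T^*$ is $O(e^{\varepsilon l})$ on $[l-1,l+3]$, and hence so is its derivative. Therefore
$$\Phi(L\mathbf 1+\mathbf v)=Q_{(l)}(L)+O(e^{-(\theta-\varepsilon)l})\qquad(l\le L\le l+2),$$
where $Q_{(l)}=Q_T$. Comparison on $[l+1,l+2]$ gives
$$Q_{(l+1)}(L)-Q_{(l)}(L)\ll(1+|L-l|)^Ne^{-(\theta-\varepsilon)l}$$
for all $L$. Summing over $l$ produces a single polynomial $Q$ satisfying (3). ∎

### 3.3. Proof of part 2

Since $f\ge0$, we have $\mathcal E(\mathbf 0)>0$. By Lemma 1, $\Phi_1=h*\mathcal T_{\{1,\dots,N\}}$, where $h$ is smooth, decays exponentially, and has $\int h>0$. By monotonicity, for each $\mathbf v_0$ there is a constant $C$ with
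$$\Phi_1((L-C)\mathbf 1+\mathbf v_0)\ll\Phi(L\mathbf 1+\mathbf v)\ll\Phi_1((L+1)\mathbf 1+\mathbf v).$$
If $\mathcal P=\emptyset$, the right side tends to $0$, so $Q=0$.

Otherwise let $S_1$ be the set of $j$ for which $t_j$ does not vanish identically on $\mathcal P$. Let $S_0$ be its complement, and $V=\operatorname{span}S_1$. Then $\dim\mathcal P=|S_1|-\dim V$, and $\mathbf 1$ lies in the relative interior of the face $\operatorname{cone}(S_1)$. Some linear form vanishes on $V$ and is positive on each $\nu^j$ with $j\in S_0$. Hence dominated convergence gives
$$\frac{\Phi_1(L\mathbf 1+\mathbf v)}{L^{\dim\mathcal P}}\longrightarrow\mathcal T_{S_1}(\mathbf 1)\,\Xi(\mathbf v),\qquad
\Xi(\mathbf v)=\int\!\!\int_Vh(\mathbf v+\mathbf u-\mathbf b)\,d\mathbf u\,d\mathcal T_{S_0}(\mathbf b).$$
The function $\prod_{j\in S_0}\partial_{\nu^j}\Xi$ has integral $\int h\ne0$ over $\mathbb R^n/V$. So $\Xi(\mathbf v_0)\ne0$ for some $\mathbf v_0$, and $\Phi(L\mathbf 1+\mathbf v)\asymp L^{\dim\mathcal P}$. ∎

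## 4. Proof of Theorem 2

For $z=(z_{p,\nu})$ in the compact space of families with entries in $[0,1]$, put
$$f_z(p^\nu)=f_0(p^\nu)+z_{p,\nu}\,p^{\langle\mathbf c,\nu\rangle-1-d(\nu)}.$$
For rational $\theta>\mu(d)$ and $R,C\in\mathbb N$, consider the set of $z$ such that
$$\Big|\sum_{j=0}^R(-1)^j\binom Rj\Phi_z((L+jh)\mathbf 1)\Big|\le Ce^{-\theta L}\qquad(L,h\ge0).\tag{8}$$
These countably many sets are closed, and they cover $\{z:\vartheta(f_z)>\mu(d)\}$. By Baire's theorem it suffices to show that each has empty interior.

Suppose one of them has an interior point. Then there are $p_0$ and $z^0$, with $z^0$ vanishing for $p>p_0$, such that (8) holds for every $z$ agreeing with $z^0$ at the primes $p\le p_0$. Let $\Phi$ and $\mathcal E$ be attached to $f_1=f_{z^0}$, and put $\mathcal T=\mathcal T_{\{1,\dots,N\}}$. Lemma 1 and the continuity theorem for Laplace transforms of positive measures give the vague convergence
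$$\Lambda^{n-N}\Phi(\Lambda\mathbf b)\,d\mathbf b\longrightarrow C_0\,\mathcal T\quad(\Lambda\to\infty),\qquad C_0=\mathcal E(\mathbf 0)\prod_{c_i>0}c_i^{-1}>0.\tag{9}$$

Choose a free $S$ and a representation
$$\mathbf 1=\mathbf b_0+\sum_{l=n+1}^mt_l\omega_l,\qquad\mathbf b_0\in\operatorname{cone}(S),\quad t_l>0,\quad\sum t_ld(\omega_l)<\theta.$$
Put $\omega_i=\mathbf e_i$ for $i\le n$. For small fixed $\gamma>0$ and $\mathbf b\in\mathcal V=\mathbf b_0+(-\gamma/2,\gamma/2)^n$, define $(t_1,\dots,t_n)=\gamma\mathbf 1+\mathbf b_0-\mathbf b$. Then
$$\mathbf b=(1+\gamma)\mathbf 1-\sum_{l\le m}t_l\omega_l,\qquad t_l\gg1,\qquad\sum_{l\le m}t_ld(\omega_l)\le\theta.$$

Let $\mathcal Q_l$ be the set of primes with $\Lambda t_l<\ln p\le\Lambda t_l+1/\Lambda$ whose index in the sequence of primes is $l$ modulo $m$. These sets are disjoint. The prime number theorem with its classical error term gives $\sum_{p\in\mathcal Q_l}1/p\gg\Lambda^{-2}$.

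Modify $z^0$ by setting $z_{p,\omega_l}=X_l\in[0,1]$ for $p\in\mathcal Q_l$. Apply (8) with $L=(1+\gamma)\Lambda$ and step $h\Lambda$, where $0\le h\le1$. The sum in (8) is a polynomial in $X_1,\dots,X_m$ of bounded degree, since only boundedly many of these large primes can divide $m_1\cdots m_n$. So its coefficient of $X_1\cdots X_m$ is $O(e^{-\theta(1+\gamma)\Lambda})$.

That coefficient equals
$$\sum_{p_l\in\mathcal Q_l}\ \prod_lp_l^{-1-d(\omega_l)}\sum_{j=0}^R(-1)^j\binom Rj\Phi^{(p_1\cdots p_m)}\big(\Lambda(\mathbf b+jh\mathbf 1)+O(1/\Lambda)\big),$$
where $\Phi^{(D)}$ is formed from the $\mathbf m$ coprime to $D$. The weights $\prod_lp_l^{-1-d(\omega_l)}$ have total $\gg\Lambda^{-2m}e^{-\theta\Lambda}$. Hence the weighted average of the inner sum is exponentially small in $\Lambda$, uniformly for $\mathbf b\in\mathcal V$.

By (5), $\Phi-\Phi^{(p_1\cdots p_m)}\ll e^{\varepsilon\Lambda}\sum_l1/p_l$ at these points, which is also exponentially small. Moreover, for $0\le\mathbf r\le\varepsilon\mathbf 1$,
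$$e^{-\varepsilon|\mathbf c|}\Phi(\mathbf u-\varepsilon\mathbf 1)\le\Phi(\mathbf u-\mathbf r)\le e^{\varepsilon|\mathbf c|}\Phi(\mathbf u).$$
So the shifts $O(1/\Lambda)$ do not affect the limit (9). Testing against nonnegative functions supported in $\mathcal V$, we find that the $R$-th difference of $\mathcal T$ with step $h\mathbf 1$ vanishes on $\mathcal V$.

Letting $h\to0$ gives $\partial_{\mathbf 1}^R\mathcal T=0$ on $\mathcal V$. Applying $\prod_{j\notin S}\partial_{\nu^j}$ gives $\partial_{\mathbf 1}^R\mathcal T_S=0$ there. Take a linear form $w$ that vanishes on $\operatorname{span}S$ and has $w(\mathbf 1)=1$. Take a smooth $\psi\ge0$ supported in $\mathcal V$ with $\psi(\mathbf b_0)>0$. Then
$$0=\int\partial_{\mathbf 1}^R(w^R\psi)\,d\mathcal T_S=R!\int\psi\,d\mathcal T_S>0,$$
a contradiction. ∎

## 5. Proofs of Corollaries 1 and 2

### 5.1. Proof of Corollary 1

Here $\tilde d=d$. Apply Theorem 1, and Theorem 2 with $f_0(p^\nu)=g(\nu)p^{\langle\mathbf c,\nu\rangle-1}$. Under LH we have $\eta_k=1/2$.

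Conversely, take $n=1$, $c=1$, $I=\{1\}$, $g(1)=k$ and $d(\nu)=\nu/2$. Then $\mu(d)=1/2$, and the class contains the divisor function $\tau_k$. An error $O(x^{1/2+\varepsilon})$ for every $\tau_k$ implies LH [Ti, Theorem 13.4]. ∎

### 5.2. The constant $\lambda_n$

**Lemma 3.** *Let $n\ge2$ and $\lambda=\lambda_n$.*

1. *If $S\subset\{0,1\}^n$ is free, $\mathbf u\ge\mathbf 0$ and $\mathbf 1-\mathbf u\in\operatorname{cone}(S)$, then $\|\mathbf u\|_\infty\ge\lambda$.*
2. *There is a basis $B\subset\{0,1\}^n\setminus\{\mathbf 1\}$ in which $\mathbf 1$ has positive coordinates, the coordinate of some $\beta\in B$ being $\lambda$. Let $w\perp B\setminus\{\beta\}$ satisfy $\langle w,\mathbf 1\rangle=1$. Then $\langle w,\beta\rangle=1/\lambda$ and $|w|<2/\lambda$. Changing the $i$-th coordinate of $\beta$ lowers $\langle w,\beta\rangle$ by $|w_i|$.*
3. $\lambda_{n+1}\le\lambda_n/(2-2/n)$.
4. *The bounds (4) hold.*

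*Proof.* 1. Write $\mathbf u$ as a nonnegative combination of $0/1$ vectors with total weight $\|\mathbf u\|_\infty$. Minimize this total weight over all representations of $\mathbf 1$ as such a combination plus an element of $\operatorname{cone}(S)$. The minimum is attained at a basic solution, whose vectors are linearly independent. Since $S$ is free, one of the counted weights is positive, and so it is at least $\lambda$.

2. Take $r$ independent vectors realizing $\lambda$, and $r$ coordinates on which they remain independent. Set their other coordinates to zero and adjoin the remaining $\mathbf e_i$ with weight $1$. This gives $B$, and $\mathbf 1\notin B$ by uniqueness of coordinates.

The $\beta$-coordinate of a vector $\mathbf b$ is $\lambda\langle w,\mathbf b\rangle$, so $\langle w,\beta\rangle=1/\lambda$. By part 1, the set $\mathbf 1-[0,\lambda)^n$ meets no facet of $\operatorname{cone}(B)$, and so lies in its interior. Hence $\sum_i\max(w_i,0)\le1/\lambda=\langle w,\beta\rangle$. Thus $w_i\ge0$ on the support of $\beta$ and $w_i\le0$ elsewhere, which gives the remaining claims.

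3. Choose $i$ with $\lambda|w_i|<2/n$, and let $\beta'$ be $\beta$ with its $i$-th coordinate changed. Put $z=\lambda/(2-\lambda|w_i|)<\lambda$. Then $\mathbf 1-z\beta'$ has positive coordinates in $B$, and its $\beta$-coordinate is $z$.

Append to each vector of $B\cup\{\beta'\}$ a copy of its $i$-th coordinate, but exchange the new entries of $\beta$ and $\beta'$. The same weights now represent $\mathbf 1\in\mathbb R^{n+1}$. In a linear relation among the new vectors, the coefficients $a,a'$ of $\beta,\beta'$ satisfy both $a=a'$ and $a+(1-\lambda|w_i|)a'=0$. So the vectors are independent, and $\lambda_{n+1}\le z$.

4. The lower bound follows from Cramer's rule for $B$ and Hadamard's bound for $0/1$ determinants.

For the upper bound, Alon and Vũ [AV] proved that there is an invertible $m\times m$ matrix $A$ with entries $0,1$ such that some entry satisfies $M=|(A^{-1})_{ij}|=m^{(1/2+o(1))m}$. The matrix
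$$A'=\begin{pmatrix}A&\mathbf e_j\\ \mathbf e_i^{T}&0\end{pmatrix}$$
is invertible and maps $M^{-1}(-A^{-1}\mathbf e_j,1)$ to an integer vector. Reduce the former vector modulo $1$ to obtain $\mathbf t\in(0,1]^{m+1}$ with $t_{m+1}=1/M$. Then $A'\mathbf t=\mathbf r$ has integer entries in $[1,m+1]$.

Put $K=\lceil\log_2(m+1)\rceil$, and write $1-2^{-K}r_l=\sum_{h\le K}\epsilon_{lh}2^{-h}$ in binary. Introduce unknowns $a_h,b_h,b_h'$ for $h\le K$, with the $3K$ equations
$$a_1+\dots+a_{h-1}+(\text{any two of }a_h,b_h,b_h')=1.$$
They force $a_h=b_h=b'_h=2^{-h}$. Add the equations $(A'\mathbf t')_l+\sum_h\epsilon_{lh}a_h=1$.

This square system has $0/1$ coefficients and right side $\mathbf 1$. Its solution is unique and positive, with $\mathbf t'=2^{-K}\mathbf t$. So $\lambda_{m+1+3K}\le1/M$. Since $\lambda_n$ is nonincreasing, (4) follows. ∎

### 5.3. Proof of Corollary 2

By parts 1 and 2 of Lemma 3, $\mu(d)=\delta\lambda_n$ whenever $d(\nu)\ge\delta\|\nu\|_\infty$ with equality on $\{0,1\}^n\setminus\{\mathbf 0\}$.

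The four functions lie in the classes $\mathcal C(g,\kappa,\mathbf c,1)$ by [EST, §§5–6]. For $\delta\le1/2$, the class $\mathcal C(g,\kappa,\mathbf c,\delta)$ lies in $\mathcal D(g1_I,\delta\|\cdot\|_\infty,\mathbf c)$. Theorem 1 and (2) give the lower bounds. For optimality, apply Theorem 2 with $f_0=f$ and $d(\nu)=\|\nu\|_\infty-1+\delta$. ∎

## 6. Proofs of Theorems 3 and 4

### 6.1. Proof of Theorem 3

Let $\mathfrak m$ be the measure with mass $f(\mathbf m)\mathbf m^{-\mathbf c}$ at $\ln\mathbf m$. This mass is at least $1/\operatorname{lcm}(\mathbf m)$. For $c_n$ this holds because a cyclic subgroup has at most $\operatorname{lcm}(\mathbf m)$ elements.

Put $\lambda=\lambda_n$, and fix $\theta>n\lambda$ and $R\in\mathbb N$. Let $\mathcal Y$ be the set of $\mathbf v$ for which $\Phi(L\mathbf 1+\mathbf v)$ is within $Re^{-\theta L}$ of a polynomial of degree at most $R$, for all $L\ge0$. It is a projection of a Borel set, hence measurable. We must show that it is null.

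Write $\mathbf 1=\sum_{\nu\in B}t_\nu\nu$ as in Lemma 3. Choose $0<\varepsilon<\lambda/n$ such that $n(\lambda+\varepsilon)<\theta$, and such that each $t_\nu\ne\lambda$ exceeds $\lambda+\varepsilon$. Put $h=h_l=e^{-(\lambda+\varepsilon)l}$.

Integrate over $\mathbf v$ in a compact set, and use (5) and the Borel–Cantelli lemma. This shows that for almost every $\mathbf v$ and all large $l$,
$$\int_l^{l+1}\mathfrak m(L\mathbf 1+\mathbf v+[-3h,3h]^n)\,dL\le h^ne^{\varepsilon l/2}.$$
Suppose such a $\mathbf v$ is a density point of $\mathcal Y$. For large $l$ there is then a half-open box with all its corners in $\mathcal Y$, lying between $\mathbf v+[-h,h]^n$ and $\mathbf v+[-3h,3h]^n$.

Consider $e^{-|\mathbf c|L}\sum f(\mathbf m)$, summed over $\ln\mathbf m$ in the translate of this box by $L\mathbf 1$. It is comparable to the $\mathfrak m$-measure of that translate. By inclusion–exclusion it equals a polynomial of degree at most $R$, plus $O(e^{-\theta L})$. The maximum of such a polynomial on $[l,l+1]$ is bounded by a constant times its $L^1$ norm. Hence
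$$\mathfrak m(L\mathbf 1+\mathbf v+[-h,h]^n)\ll h^ne^{\varepsilon l/2}\qquad(l\le L\le l+1).\tag{10}$$

Write $\mathbf v=\sum\alpha_\nu\nu$. By Dirichlet's theorem there are infinitely many integers $X$ such that every $Xe^{\alpha_\nu}$ is within $X^{-1/n}$ of an integer. Take $L=\lambda^{-1}\ln X$ and $l=\lfloor L\rfloor$.

Choose integers $a_\nu$ with $|\ln a_\nu-t_\nu L-\alpha_\nu|\le h/n$. These choices give distinct points $\ln\mathbf m=\sum\nu\ln a_\nu$ in the box of (10), each of mass at least $\prod1/a_\nu$. If $t_\nu>\lambda$, the admissible $a_\nu$ satisfy $\sum1/a_\nu\gg h$. If $t_\nu=\lambda$, the integer nearest to $Xe^{\alpha_\nu}$ is admissible, and $1/a_\nu\gg he^{\varepsilon l}$.

So the left side of (10) is $\gg h^ne^{\varepsilon l}$, a contradiction. The last assertion of the theorem follows from Corollary 2 and (4). ∎

### 6.2. The Euler products of the four functions

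For nonempty $A\subset\{1,\dots,n\}$ put $\ell_A=\sum_{i\in A}s_i$ and $X_A=p^{-1-\ell_A}$. Every $\nu$ is uniquely a positive combination of the indicators of a chain of sets, with total weight $\|\nu\|_\infty$. So for $s_n$, $u_n$ and $v_n$ the Euler factor of $\mathcal E$ is
$$\mathcal E_p=\sum_{\mathcal A\text{ a chain}}\ \prod_{A\in\mathcal A}X_A\prod_{A\notin\mathcal A}(1-X_A).\tag{11}$$
For $c_n$, Tóth's formula [To]
$$c_n(\mathbf m)=\sum_{d_i\mid m_i}\frac{\varphi(d_1)\cdots\varphi(d_n)}{\varphi(\operatorname{lcm}(\mathbf d))}$$
gives the same sum, with the extra weight $(1-1/p)^{|A|-1}$ for a nonempty chain with largest member $A$.

Summed over all families $\mathcal A$, the right side of (11) would be $1$. Hence, when all $|X_A|\le1$,
$$\mathcal E_p=1+O\Big(\max_{A,A'\text{ incomparable}}|X_AX_{A'}|+\max_A|X_A|/p\Big).\tag{12}$$
Keeping the quadratic terms, we obtain, in the region where all $\Re\ell_A>-2/3$,
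$$\mathcal E=\mathcal E_2\prod_{\{A,A'\}\text{ incomparable}}\zeta(2+\ell_A+\ell_{A'})^{-1},\tag{13}$$
where $\mathcal E_2$ is an absolutely convergent Euler product.

### 6.3. Proof of Theorem 4

The assertion under LH follows from the first assertion, Corollary 2 and Lemma 3(3). For the first assertion we isolate a secondary term and show that its Laplace transform is unbounded, as in the classical lower bounds for the Piltz divisor problem.

Put $\lambda=\lambda_n$, and suppose $\vartheta(f;\mathbf y)>(\frac12+\frac7n)\lambda$. Choose $\eta<\eta_k$, $\lambda'<\lambda_{n-1}$, an irrational $\theta<2\lambda/3$, and $\theta_1$, such that
$$(\tfrac12+\tfrac7n)\lambda<\theta<\theta_1<\min\big(\eta\lambda',\vartheta(f;\mathbf y)\big).$$
Note that $\lambda<2\theta<\lambda'$.

**Step 1: the walls.** Let $\mathcal K=\mathbf 1-[0,\lambda']^n$. Call a free set $S$ *near* if its cone meets $\mathcal K$.

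Let $S$ be near, and let $w\perp S$ satisfy $\langle w,\mathbf 1\rangle=1$. No $w_i$ vanishes, since otherwise deleting the $i$-th coordinate would contradict Lemma 3(1) in dimension $n-1$. Hence $w$ is unique, because every affine line contains a point with a zero coordinate. So $S$ spans $w^\perp$, and $w$ is rational. We call $w$ a *wall*.

Fix $\gamma>0$ so small that $\mathcal K'=\mathbf 1-[-\gamma,\lambda']^n$ meets no further cones of free sets. The convex set $\mathcal K'\cap w^\perp$ avoids all cones of subsets of $S$ of smaller rank. So it lies inside $\operatorname{cone}(S)$. On it, the density of $\mathcal T_S$ is positive and is given by a homogeneous polynomial $P_S$ of degree $|S|-n+1$. We normalize measure on $w^\perp$ so that $d(L\mathbf 1-\mathbf b)=dL\,d\mathbf b$.

Put $a_j=\ell_j(w)$ and $S_w=\{j:a_j=0\}$. Every $0/1$ vector $\nu$ satisfies $\langle w,\nu\rangle\le1/\lambda$. Otherwise $\mathbf 1-\nu/\langle w,\nu\rangle$ would lie in $\operatorname{cone}(S)$, contrary to Lemma 3(1).

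**Step 2: the secondary term.** Let $h$ be the inverse Laplace transform of $\tilde\phi((\mathbf c+\mathbf s)/T)H_S$. Then (6) equals $\int h(L\mathbf 1+\mathbf v-\mathbf b)\,d\mathcal T_{S'}(\mathbf b)$. Lemma 2, applied at $-\eta\mathbf e_i$ and at $A\mathbf e_i$ with $A=\eta\lambda'/\gamma$, gives
$$h(\mathbf u)\ll T^\varepsilon\min_i\min(e^{-\eta u_i},e^{Au_i}).$$
So the region $\mathbf b\notin L\mathcal K'$ contributes $O(T^\varepsilon e^{-\theta_1L})$. Up to this error, (6) is zero unless $S'$ is near. If $S'$ is near, (6) equals
$$\int_{w^\perp}h(L\mathbf 1+\mathbf v-\mathbf b)P_{S'}(\mathbf b)\,d\mathbf b.$$

Take the Laplace transform in $L$, using $\mathbf b=\langle w,\mathbf u\rangle\mathbf 1-\mathbf u$ for $\mathbf u=L\mathbf 1-\mathbf b$. This leads us to define, for small $\varepsilon_0>0$,
$$K(s)=\sum_{S}\sum_{S'\subset S\text{ near}}\frac{a_{S,S'}}{s^{r}}\Big[P_{S'}\big(\nabla-\mathbf 1\langle w,\nabla\rangle\big)\big(e^{\langle\mathbf v,\mathbf s\rangle}H_S\big)\Big](sw),\qquad
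Y(L)=\frac1{2\pi i}\int_{(-\varepsilon_0)}K(s)e^{sL}ds.$$
Since no $w_i$ vanishes, all derivatives of $H_S$ at $sw$ are $O((1+|s|)^{-n+1/2})$ for $-\varepsilon_0\le\Re s<0$. Thus omitting $\tilde\phi$ costs $O(1/T)$, and $Y$ and $Y'$ are bounded for $L\ge0$. Integrating $r$ times from $+\infty$ gives
$$\Phi_T(L\mathbf 1+\mathbf v)=Q_T(L)+Y(L)+O(T^\varepsilon e^{-\theta_1L}+T^{-1}).$$

Since $Y$ is bounded and Lipschitz, the smoothing can be removed exactly as in §3.2. Our assumption on $\vartheta$, together with $Y(L)\to0$, then gives $Y(L)\ll e^{-(\theta_1-\varepsilon)L}$ for $L\ge0$. Moving the line in the definition of $Y$ gives $Y(L)\ll e^{\varepsilon|L|}$ for $L<0$. So the two-sided Laplace transform of $Y$ converges absolutely in $-\theta_1<\Re s<0$.

By (13) and Step 1, $K$ is meromorphic in $-2\lambda/3<\Re s<0$. It agrees with that transform, so *$K$ is bounded on the line $\Re s=-\theta$.*

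**Step 3: the size of each wall.** Let $s=-\theta+it$, with $t$ uniformly distributed in $[U,2U]$ and $U\to\infty$. We use Bohr's theorem [Ti, Chapter XI]: for fixed $\alpha>1/2$,
$$\zeta(\alpha+it)\prod_{p\le P}(1-p^{-\alpha-it})\longrightarrow1$$
in mean square, as $U\to\infty$ and then $P\to\infty$. In particular $1/\zeta(\alpha+it)$ is bounded in probability. So is each $\zeta^{(m)}(\alpha+it)$, by its mean square.

Fix a wall $w$. Terms of $K$ with $S\not\subset S_w$ contain a factor $e^{a_j^2s^2}$ with $a_j\neq0$, and are negligible. In the other terms $S'=S$ and $r=0$. For $j\notin S_w$ we may likewise replace $R_j$ by $Z_j$.

Call $j\le q$ *large* if $\theta a_j>1/2$, and *small* if $\theta a_j<1/2$ and $a_j\ne0$. For large $j$, use the functional equation $\zeta(1+z)=\chi(1+z)\zeta(-z)$ and Stirling's formula:
$$\chi(1+as)\sim e^{i\pi/4}\Big(\frac{at}{2\pi}\Big)^{\theta a-1/2}\Big(\frac{at}{2\pi e}\Big)^{-iat},\qquad\frac{\chi^{(m)}}\chi(1+as)\sim(-\ln t)^m.$$
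All remaining zeta factors, including those in (13), have real part greater than $1/2$.

To leading order, $\nabla$ therefore acts as $-\mathbf u\ln t$, where $\mathbf u=\sum_{j\text{ large}}\nu^j$. If $\mathbf u=\mathbf 0$, the contribution of $w$ is bounded in probability. Otherwise $\|\mathbf u\|_\infty<2\theta\langle w,\mathbf u\rangle$, so $P_{S_w}(\langle w,\mathbf u\rangle\mathbf 1-\mathbf u)>0$ by Step 1. The term $S=S_w$, which has the highest degree, then dominates. The contribution of $w$ is
$$t^{\alpha_w-n}(\ln t)^{\rho_w}\big(C_w\,\omega_w(t)F_w(t)+o(1)\big)\quad\text{in probability}.\tag{14}$$
Here $C_w\ne0$ is a constant, $\rho_w=|S_w|-n+1$, and
$$\alpha_w=\sum_{j\text{ large}}(\theta a_j-\tfrac12),\qquad\omega_w(t)=e^{it\langle w,\mathbf v\rangle}\prod_{j\text{ large}}\Big(\frac{a_jt}{2\pi e}\Big)^{-ia_jt},$$
$$F_w(t)=\mathcal E(sw)\prod_{j\text{ large}}\zeta(-a_js)\prod_{j\text{ small}}\zeta(1+a_js).$$

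The vector $w$ of Lemma 3(2) is a wall. At least $n/2$ of its coordinates satisfy $|w_i|\le4/(n\lambda)$. Changing any three of these coordinates of $\beta$ gives a vector $\nu^j$ with
$$\theta a_j-\tfrac12\ge(\tfrac12+\tfrac7n)(1-\tfrac{12}n)-\tfrac12\gg\tfrac1n.$$
There are $\gg n^3$ such vectors, so $\alpha_w>n$ for large $n$.

**Step 4: the walls do not cancel.** Keep only the walls for which $(\alpha_w,\rho_w)$ is lexicographically maximal. Let $D$ be a common denominator of their coordinates.

By Weyl's criterion, the phases $D^{-1}t\ln(t/2\pi e)$ and $D^{-1}t\ln p$ are jointly equidistributed modulo $2\pi$. In case (b) this remains true when we add the phases $D^{-1}tv_i$. With Bohr's theorem, $\sum C_w\omega_wF_w$ therefore converges in law to
$$W=\sum_wC_w\,\omega_w^*\prod_pF_{w,p}(z_p).$$
Here the $z_p$ are independent and uniform on the unit circle, each $\omega^*_w$ is a character of the limiting torus, and $F_{w,p}$ is the Euler factor of $F_w$ with $p^{-it/D}$ replaced by $z_p$. Each product converges and is nonzero almost surely.

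It suffices to show that $W$ is not almost surely zero. Then (14) makes $K$ unbounded, which contradicts Step 2.

In case (b), distinct walls give distinct characters in the coordinates coming from $\mathbf v$. So $W$ is not almost surely zero.

In case (a), walls that differ by a permutation give equal terms. We claim that for any other two walls $w,w'$, the ratio $F_{w,p}/F_{w',p}$ is nonconstant for all large $p$.

By (11), $F_{w,p}$ is a rational function of $\epsilon=1/p$ and $z=p^{\theta/D}z_p$, with expansion
$$\prod_{j\text{ large}}(1-z^{-Da_j})^{-1}\Big(1+\epsilon\sum_{j\text{ small}}z^{Da_j}+O(\epsilon^2)\Big).$$
If the ratio is constant for infinitely many $p$, then it is identically independent of $z$. The terms of order $0$ and $1$ in $\epsilon$ then show that $w$ and $w'$ have the same multiset $(a_j)$.

We now use power sums, following Selfridge and Straus [SS]. Let $\pi_m=\sum_iw_i^m$ and $\ln\frac{1+e^X}2=\sum_{m\geq1}\kappa_mX^m/m!$. For $c_n$,
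$$\sum_je^{a_jX}=2^n\exp\Big(\sum_{m\ge1}\frac{\kappa_m\pi_mX^m}{m!}\Big)-1+\sum_{m\ge0}\frac{\pi_mX^m}{m!}.$$
We have $\kappa_1=1/2$ and, for $m\ge2$, $\kappa_m=(2^m-1)B_m/m$, with $B_m$ the Bernoulli numbers. Each nonzero $\kappa_m$ satisfies $|\kappa_m|\ge1/8$, so $2^n\kappa_m+1\ne0$ for $n\ge4$. By induction on $m$, the multiset $(a_j)$ determines every $\pi_m$. Hence it determines $w$ up to permutation, which proves the claim.

Finally, suppose $W=0$ almost surely. Fix generic values of the coordinates occurring in the characters, and of all $z_p$ with $p\le P$, for some large $P$. This gives a nontrivial linear relation among the tails $\prod_{p>P}F_{w,p}$, with one $w$ from each permutation class.

Take a shortest such relation, over all $P$. It has at least two terms. Choose $p_1>P$ at which the ratio of two of its Euler factors is nonconstant. Fix generic values of $z_p$ for $P<p<p_1$, and give $z_{p_1}$ two generic values. This yields two nonproportional relations among the tails beyond $p_1$. Eliminating one term gives a shorter relation, a contradiction. ∎

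## 7. Dimension $n=3$: proof of Corollary 3

Take $\mathcal U=\{\sigma:\sigma_i>-1/2\ \text{for all }i,\ \ \sigma_1+\sigma_2+\sigma_3>-1/2\}$. On $\mathcal U$ we have $\ell_A(\sigma)>-1$ for all $A$, and $\ell_A(\sigma)+\ell_{A'}(\sigma)>-1$ for incomparable $A,A'$. By (12), $\mathcal E$ satisfies the hypothesis of Proposition 1. Let $S$ be free.

Suppose first that some coordinate $i$ vanishes on all the vectors of $S$. Take $\sigma_S=-\eta_k\mathbf e_i+\varepsilon\mathbf 1$ and apply Lemma 2.

Otherwise, freeness forces $S$ to contain two vectors of weight two, say $\mathbf e_1+\mathbf e_3$ and $\mathbf e_2+\mathbf e_3$. Then $S\perp w=(1,1,-1)$. Take $\sigma_S=-\eta_kw+\varepsilon\mathbf 1$.

Among the $j\le q$, one has $\ell_j(w)=2$, at most five have $\ell_j(w)=1$, and the rest have $\ell_j(w)\le0$. The convexity bound for $\zeta$ therefore gives $\prod_j\xi(\ell_j)\ll(1+|\tau|)^{7/4}$. The two Gaussian factors localize $\tau$ near the line $\mathbb Rw$, so
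$$\mathcal J_S(\sigma_S;T)\ll\int_{\mathbb R}(1+|t|)^{7/4-3}\,dt<\infty.$$

Proposition 1 now gives $\vartheta(f)\ge\eta_k$. We have $k\le4$ for $s_3,u_3,v_3$ and $k=5$ for $c_3$, so (2) completes the proof. ∎
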